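\documentclass[a4paper, fleqn, oneside]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\subrank}{Q}
\newcommand{\asympsubrank}{\widetilde{\mathrm{Q}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\title[Asymptotic induced matching number: a short proof]{The asymptotic induced matching number of hypergraphs:\\ a short proof for strings of any type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Arunachalam, Vrana and Zuiddam that the hypergraph of balanced binary strings of length $k$ has asymptotic induced matching number $2$ when $k$ is even and large. The proof works for every even $k$. It applies without change to the strings of any fixed type, and gives the entropy formula conjectured for them. It combines linear hashing in the style of Coppersmith and Winograd with an entropy inequality of Lov\'asz and Sauermann, both of which we prove in full. The binomial estimates, the Fourier analysis and the KKL inequality of the original proof are not needed.

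For tensors, the result determines the asymptotic subrank whenever the support is one of these hypergraphs. In quantum information theory, it gives the optimal slocc rate for distilling GHZ states from any Dicke state.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Problem}
This paper is about large induced matchings in powers of a fixed hypergraph. A \emph{$k$-graph} is a set of edges $\Phi \subseteq V_1 \times \cdots \times V_k$, where $V_1, \ldots, V_k$ are finite sets. Write $[k] = \{1, \ldots, k\}$. A set $\Psi \subseteq \Phi$ is a \emph{matching} if no two of its edges agree in any coordinate. It is \emph{induced} if it contains every edge $y \in \Phi$ such that $y_i \in \{x_i : x \in \Psi\}$ for all $i \in [k]$. The largest size of an induced matching is the \emph{induced matching number}, or \emph{subrank}, $\subrank(\Phi)$.

We view the edges of the \emph{Kronecker power} $\Phi^{\boxtimes n} \subseteq V_1^n \times \cdots \times V_k^n$ as matrices. An edge is an $n \times k$ matrix $x$ all of whose rows lie in $\Phi$, and its coordinates $x_1, \ldots, x_k$ are its columns. Subrank is supermultiplicative, so by Fekete's lemma the \emph{asymptotic induced matching number}
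\[
\asympsubrank(\Phi) \coloneqq \lim_{n\to\infty} \subrank(\Phi^{\boxtimes n})^{1/n}
\]
is well defined.

For a partition $\lambda = (\lambda_1, \ldots, \lambda_m)$ of $k$ into positive parts, let $\Phi_\lambda \subseteq [m]^k$ consist of the strings of \emph{type} $\lambda$, that is, those in which each letter $j$ occurs $\lambda_j$ times. For example, $\Phi_{(k/2,k/2)}$ is the set of balanced binary strings.

\begin{problem}\label{problem}
Determine $\asympsubrank(\Phi_\lambda)$.
\end{problem}

\subsection{Result}
Logarithms are in base $2$ and $H$ is the Shannon entropy, so that $H(\lambda/k) = \sum_j (\lambda_j/k) \log (k/\lambda_j)$. Christandl, Vrana and Zuiddam \cite{CVZ} solved Problem~\ref{problem} for $\lambda = (k-1,1)$ and $\lambda = (2,2)$. The main theorem of Arunachalam, Vrana and Zuiddam \cite{AVZ} is that $\asympsubrank(\Phi_{(k/2,k/2)}) = 2$ for all sufficiently large even $k$. They also checked even $k \leq 2000$ numerically and, following \cite{VC,CVZ}, conjectured that $\log \asympsubrank(\Phi_\lambda) = H(\lambda/k)$ for every $\lambda$. Our proof of their theorem proves this conjecture at the same time.

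\begin{theorem}\label{main}
For every partition $\lambda$ of $k$,
\[
2^{nH(\lambda/k) - O(\sqrt n)} \leq \subrank(\Phi_\lambda^{\boxtimes n}) \leq 2^{nH(\lambda/k)},
\]
where the implied constant depends only on $\lambda$. Hence $\asympsubrank(\Phi_\lambda) = 2^{H(\lambda/k)}$. In particular,
\[
\asympsubrank(\Phi_{(k/2,k/2)}) = 2 \qquad \text{for every even } k \geq 2.
\]
\end{theorem}

\subsection{Methods}\label{methods}
We first fix notation for the rest of the paper. Put $h \coloneqq H(\lambda/k)$. If $k \leq 2$, then $\Phi_\lambda$ is a matching with $2^h$ edges and Theorem~\ref{main} is clear, so assume $k \geq 3$. Let $p > k$ be a prime and define
\[
Z \coloneqq \{z \in \FF_p^k : z_1 + \cdots + z_k = 0\}, \qquad U_i \coloneqq \{z \in Z : z_i = 0\} \quad (i \in [k]).
\]
These spaces have dimensions $k-1$ and $k-2$. Rename each letter $j \in [m]$ as $j - k^{-1}\sum_l l\lambda_l \in \FF_p$. The new names are distinct, and $\Phi_\lambda$ becomes a set $\Phi \subseteq Z$ that is invariant under permuting the coordinates. (For balanced binary strings one may simply use the letters $\pm 1$.) Finally, put
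\[
\rho \coloneqq \frac{\log |\Phi| - h}{k-2}.
\]
This number does not depend on $p$. It is nonnegative, because $h$ is the entropy of one coordinate of a uniformly random element of $\Phi$.

We derive Theorem~\ref{main} from the following bound on the number of edges in a coset. It is a finite field version of an entropy inequality of Lov\'asz and Sauermann \cite[Section~4]{LS}.

\begin{theorem}\label{count}
For every $i \in [k]$ and every subspace $V \subseteq U_i$,
\[
g(V) \coloneqq \frac{1}{|\Phi|} \sum_{a \in \Phi} \log |\Phi \cap (a+V)| \leq \rho \dim V.
\]
\end{theorem}

For balanced binary strings, this says that the \emph{geometric} mean of the numbers $|\Phi \cap (a+V)|$ is at most $\binom{k-1}{k/2}^{\dim V/(k-2)}$. Most of \cite{AVZ} is spent proving the same bound, over $\FF_2$ and for large $k$, for the \emph{arithmetic} mean. That takes Stirling-type estimates when $\dim V \leq 11k/12$, and Fourier analysis, Krawchouk polynomials and the Kahn--Kalai--Linial (KKL) inequality in the remaining range. The result is then inserted into the higher-order Coppersmith--Winograd theorem of \cite{CVZ}.

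We use neither that theorem nor the bound on the arithmetic mean. The geometric mean is all that the hashing argument needs, and it can be bounded by symmetry, without evaluating it. In Section~\ref{reduction} we deduce Theorem~\ref{main} from Theorem~\ref{count} by a union bound. In Section~\ref{counting} we prove Theorem~\ref{count} for all dimensions at once. The only outside facts used in these sections are basic properties of entropy and Bertrand's postulate.

\subsection{Motivation and background}
Here we explain where the ideas come from and what the result means for tensors. The proofs do not depend on this discussion.

\subsubsection{Lower bounds by hashing}
Coppersmith and Winograd \cite{CW} introduced the strategy of hashing the vertices linearly, keeping those that land in a progression-free set, and discarding edges that collide. Strassen \cite{Strassen} turned it into a general theorem for $k=3$, and Kleinberg, Sawin and Speyer \cite{KSS} used it for tricolored sum-free sets. For $k \geq 4$ the probability that two edges collide depends on the rank of their difference. This was dealt with in \cite{CVZ} and in \cite{LS}.

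Section~\ref{reduction} follows the same strategy in fewer steps. Both \cite{CVZ} and \cite{LS} restrict to vertices of a fixed type and maximise entropy over distributions with prescribed marginals. We restrict only the edges that we hope to keep, and bound the number of all their competitors by one product over rows, see \eqref{product}. No distribution has to be optimised or rounded. We also hash into $\FF_p^d$ instead of a cyclic group. All ranks are taken over $\FF_p$, and Behrend's sphere \cite{Behrend} is used directly, without encoding its points as integers.

\subsubsection{Entropy of subspaces}
Lov\'asz and Sauermann \cite{LS} proved their inequality over $\QQ$, using submodularity and symmetry, in order to construct $k$-colored sum-free sets. Their $k$-graph consists of all nonnegative integer vectors with a given sum, and their bound also has an $O(\sqrt n)$ loss in the exponent. The idea of Theorem~\ref{count} is theirs. To our knowledge, it has not been observed before that it solves Problem~\ref{problem}. We prove it by taking a largest maximiser of a supermodular function, the standard argument behind Harder--Narasimhan filtrations \cite{HN}. Entropy per dimension was also used by Lalitha, Prakash, Vinodh, Kumar and Pradhan \cite{LPVKP} to analyse the compression of several sources by a common linear map.

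\subsubsection{Type tensors}
The subrank of a $k$-tensor $T$ is the largest $r$ such that linear maps on the $k$ factors take $T$ to $\sum_{j=1}^r e_j \otimes \cdots \otimes e_j$. Its asymptotic subrank $\asympsubrank(T)$ is defined through Kronecker powers, as above. Restricting to the vertices of an induced matching shows that $\asympsubrank(T)$ is at least the asymptotic induced matching number of the support of $T$. Strassen's support functionals \cite{Strassen} (see also \cite{CVZ2}) give
\[
\log \asympsubrank(T) \leq \max_P \frac1k \sum_{i=1}^k H(P_i),
\]
where $P$ ranges over the distributions on the support and $P_1, \ldots, P_k$ are its marginals. If the support is $\Phi_\lambda$, then the average of the marginals is $\lambda/k$, so by concavity this bound is at most $H(\lambda/k)$. Theorem~\ref{main} therefore gives $\asympsubrank(T) = 2^{H(\lambda/k)}$ for every tensor with support $\Phi_\lambda$.

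The complex tensor with coefficient $1$ on each string of $\Phi_\lambda$ is, up to normalisation, a Dicke state. So $H(\lambda/k)$ is the optimal rate at which this state yields GHZ states under stochastic local operations and classical communication (slocc).

\section{Reduction to counting}\label{reduction}

In this section we construct the induced matching, taking Theorem~\ref{count} for granted.

\begin{lemma}\label{red}
Theorem~\ref{main} follows from Theorem~\ref{count}.
\end{lemma}

The proof uses two claims. Let $n$ be a positive multiple of $|\Phi|$ and put
\begin{equation}\label{defd}
d \coloneqq \Bigl\lceil \frac{\rho n}{\log p} \Bigr\rceil + k^2 + 1.
\end{equation}
A matrix $A \in \FF_p^{d \times n}$ sends an edge $x \in \Phi^{\boxtimes n}$ to the matrix $Ax$ with columns $Ax_1, \ldots, Ax_k$. The rows of $Ax$ are linear combinations of the rows of $x$, so $Ax \in Z^{\boxtimes d}$. We call $x$ \emph{isolated} by $A$ if $Ay \neq Ax$ for every edge $y \in \Phi^{\boxtimes n} \setminus \{x\}$ that has $y_i = x_i$ for some $i$.

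\begin{claim}\label{isolate}
Some matrix $A \in \FF_p^{d \times n}$ isolates at least $\frac12 |\Phi|^n (n+1)^{-|\Phi|}$ edges.
\end{claim}

\begin{proof}
Call $x \in \Phi^{\boxtimes n}$ \emph{regular} if all elements of $\Phi$ occur equally often among its rows. The number of regular edges is the largest of at most $(n+1)^{|\Phi|}$ multinomial coefficients that sum to $|\Phi|^n$. It is therefore at least $|\Phi|^n (n+1)^{-|\Phi|}$. So it suffices to show that a uniformly random $A$ isolates a fixed regular edge $x$ with probability at least $1/2$.

If $y \neq x$ is an edge with $y_i = x_i$, then the row space $V$ of $y-x$ is a nonzero subspace of $U_i$. The $d$ rows of $A(y-x)$ are independent and uniform in $V$, so $Ay = Ax$ has probability $p^{-d \dim V}$. Wherever $x$ has the row $a$, the corresponding row of $y$ lies in $\Phi \cap (a+V)$. By Theorem~\ref{count}, the number of edges $y$ that give rise to a particular $V$ is thus at most
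\begin{equation}\label{product}
\prod_{a \in \Phi} |\Phi \cap (a+V)|^{n/|\Phi|} = 2^{n g(V)} \leq 2^{\rho n \dim V}.
\end{equation}
The space $\FF_p^k$ has at most $p^{k^2}$ subspaces, since each is spanned by a list of $k$ vectors. Summing over the nonzero subspaces $V$ that lie in some $U_i$ and using \eqref{defd}, we get
\[
\Pr[\text{$x$ is not isolated}] \leq \sum_V \Bigl(\frac{2^{\rho n}}{p^d}\Bigr)^{\dim V} \leq p^{k^2} \cdot p^{-k^2-1} \leq \frac12. \qedhere
\]
\end{proof}

The second claim is Behrend's construction \cite{Behrend}.

\begin{claim}\label{sphere}
There is an induced matching $M \subseteq Z^{\boxtimes d}$ with $|M| \geq (p/k)^d/(dp^2)$.
\end{claim}

\begin{proof}
The box $[0,p/k)^d$ contains at least $(p/k)^d$ integer points, and their squared Euclidean norms are integers in $[0,dp^2)$. So some set $S$ of at least $(p/k)^d/(dp^2)$ of these points has a common squared norm $R$. Let
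\[
M \coloneqq \{(s, \ldots, s, -(k-1)s) \bmod p : s \in S\} \subseteq Z^{\boxtimes d}.
\]
Since $p \nmid k-1$, this is a matching of size $|S|$. To see that it is induced, suppose that $s_1, \ldots, s_k \in S$ satisfy $s_1 + \cdots + s_{k-1} \equiv (k-1)s_k \pmod p$. The entries on both sides lie in $[0,p)$, so equality holds in $\ZZ^d$. Then
\[
\sum_{i=1}^{k-1} \|s_i - s_k\|^2 = 2(k-1)R - 2\langle (k-1)s_k, s_k\rangle = 0,
\]
and hence $s_1 = \cdots = s_k$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Lemma~\ref{red}]
Take $A$ and $M$ from the two claims. For $B \in Z^{\boxtimes d}$ define
\[
\Psi \coloneqq \{x \in \Phi^{\boxtimes n} : \text{$x$ is isolated by $A$ and } Ax + B \in M\}.
\]
We check that $\Psi$ is an induced matching. Let $x \in \Psi$, let $y \in \Phi^{\boxtimes n}$ and let $i \in [k]$. Then
\begin{equation}\label{unique}
y_i = x_i \ \text{ and } \ Ay + B \in M \quad \Longrightarrow \quad y = x.
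\end{equation}
Indeed, $Ax+B$ and $Ay+B$ are edges of the matching $M$ with the same $i$th column, so $Ax = Ay$, and $x$ is isolated. By \eqref{unique}, $\Psi$ is a matching. Now suppose that, for every $i$, an edge $y$ shares its $i$th column with some edge of $\Psi$. Then, for every $i$, the edge $Ay + B$ of $Z^{\boxtimes d}$ shares its $i$th column with some edge of $M$. Since $M$ is induced, $Ay+B \in M$, and \eqref{unique} gives $y \in \Psi$. So $\Psi$ is induced.

Next we choose $B$. The set $Z^{\boxtimes d}$ is a vector space with $p^{(k-1)d}$ elements, and if $B$ is uniform in it then so is $Ax+B$, for each $x$. Hence for some $B$ the set $\Psi$ contains at least a fraction $|M|/p^{(k-1)d}$ of the isolated edges. This gives
\begin{equation}\label{size}
\subrank(\Phi^{\boxtimes n}) \geq \frac{|\Phi|^n}{p^{(k-2)d}} \cdot \frac{1}{2dp^2 k^d (n+1)^{|\Phi|}}.
\end{equation}

Finally we choose $p$. For large $n$, Bertrand's postulate gives a prime $p > k$ with $\sqrt n \leq \log p \leq \sqrt n + 2$. By \eqref{defd} we have $d = O(\sqrt n)$ and $d \log p = \rho n + O(\sqrt n)$. Thus \eqref{size} becomes
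\[
\log \subrank(\Phi_\lambda^{\boxtimes n}) \geq n \log|\Phi| - (k-2)\rho n - O(\sqrt n) = nh - O(\sqrt n).
\]
Appending one fixed row to all edges of an induced matching shows that $\subrank(\Phi_\lambda^{\boxtimes n})$ is nondecreasing in $n$. So the bound extends from multiples of $|\Phi|$ to all $n$.

It remains to prove the upper bound. For balanced binary strings it is trivial, as there are only $2^n$ possible first columns. For general $\lambda$ it is well known, and we include a proof. Return to the alphabet $[m]$ and let $\mu$ be the distribution on $[m]^n$ given by $\mu(v) = \prod_{t=1}^n (\lambda_{v_t}/k)$. An edge $x \in \Phi_\lambda^{\boxtimes n}$ contains the letter $j$ exactly $n\lambda_j$ times, so $\prod_{i=1}^k \mu(x_i) = 2^{-nkh}$. By the AM--GM inequality, every matching $\Psi$ satisfies
\[
|\Psi|\, 2^{-nh} \leq \frac1k \sum_{i=1}^k \sum_{x \in \Psi} \mu(x_i) \leq 1. \qedhere
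\]
\end{proof}

\section{Counting: all dimensions}\label{counting}

We finish by proving Theorem~\ref{count}. By Lemma~\ref{red}, this completes the proof of Theorem~\ref{main}.

\begin{proof}[\upshape\bfseries Proof of Theorem~\ref{count}]
Let $X$ be uniform on $\Phi$, and regard the coset $X+V$ as a random variable. Given this coset, $X$ is uniform on its intersection with $\Phi$. Hence
\[
g(V) = H(X \mid X+V) = H(X) - H(X+V).
\]
For subspaces $V \subseteq U_i$ put $f(V) \coloneqq g(V) - \rho \dim V$. We must show that $f \leq 0$. Clearly $f(0) = 0$. Two elements of $\Phi$ lie in the same coset of $U_i$ exactly when their $i$th coordinates agree. So $g(U_i) = H(X) - H(X_i) = \log|\Phi| - h$, and $f(U_i) = 0$ as well.

Let $V, W \subseteq U_i$ be subspaces. The pair of cosets $(X+V, X+W)$ carries the same information as $X + (V \cap W)$, and each of the two cosets determines $X + V + W$. Therefore
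\begin{align*}
g(V) - g(V \cap W) &= H(X+W \mid X+V)\\
&\leq H(X+W \mid X+V+W) = g(V+W) - g(W).
\end{align*}
Since $\dim V + \dim W = \dim(V+W) + \dim(V \cap W)$, it follows that
\begin{equation}\label{super}
f(V) + f(W) \leq f(V+W) + f(V \cap W).
\end{equation}

Among the subspaces of $U_i$ that maximise $f$, choose one, $V$, of largest dimension. Let $\sigma$ be a permutation of the coordinates that fixes $i$. It preserves $\Phi$ and $U_i$, so $f(\sigma V) = f(V)$. By \eqref{super},
\[
f(V + \sigma V) \geq 2f(V) - f(V \cap \sigma V) \geq f(V).
\]
Thus $V + \sigma V$ is also a maximiser, and the choice of $V$ forces $\sigma V = V$.

Suppose that $V$ contains a vector $v \neq 0$. The $k-1$ entries $v_j$ with $j \neq i$ sum to zero and are not all zero. Since $p \nmid k-1$, two of them differ, say $v_j \neq v_l$. Swapping these two entries and subtracting the result from $v$ gives $(v_j - v_l)(e_j - e_l) \in V$, where $e_1, \ldots, e_k$ is the standard basis. The images of $e_j - e_l$ under the permutations fixing $i$ span $U_i$, so $V = U_i$.

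We conclude that $V = 0$ or $V = U_i$. In both cases the maximum of $f$ is $0$.
\end{proof}

\end{document}
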